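# A short proof of the central limit theorem for prediction in functional linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardot, Mas and Sarda stated a central limit theorem for the predictor in functional linear regression. Their argument uses contour integrals around every retained eigenvalue and a second-order expansion of the empirical spectral projector. We replace both by one elementary inequality for the resolvent at a single real point. The proof is self-contained, uses only fourth moments, and relaxes the growth condition from $k^5\log^4k=o(n)$ to $k^3=o(n)$. The statement as originally printed is false and needs three corrections. We prove the corrected theorem and show that none of the corrections can be omitted.

## 1. The theorem

### 1.1 The original statement

Let $(X_i,Y_i)$ be independent copies of $(X,Y)$, where $X$ is a centred, square-integrable random element of a real separable Hilbert space and

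$$Y=\langle\rho,X\rangle+\varepsilon,\qquad \mathbb E(\varepsilon\mid X)=0,\qquad \mathbb E(\varepsilon^2\mid X)=\sigma^2>0 .$$

The covariance operator $\Gamma$ of $X$ has eigenvalues $\lambda_1>\lambda_2>\dots>0$ and an orthonormal basis of eigenvectors $e_j$. Put $\rho_j=\langle\rho,e_j\rangle$ and $\xi_j(x)=\langle x,e_j\rangle/\sqrt{\lambda_j}$.

Take positive thresholds $c_n\to0$ and functions $f_n$ that vanish on $[0,c_n)$. The estimator is

$$\hat\rho=f_n(\hat\Gamma)\Delta_n,\qquad \hat\Gamma=\frac1n\sum_{i\le n}X_i\otimes X_i,\qquad \Delta_n=\frac1n\sum_{i\le n}Y_iX_i .$$

Let $\delta_j$ be the distance from $\lambda_j$ to the other eigenvalues, and set

$$k=k_n=\max\{j:\lambda_j+\delta_j/2\ge c_n\},\qquad s_n^2=\sum_{j\le k}\big(\lambda_jf_n(\lambda_j)\big)^2. \tag{1}$$

Let $\Pi_k$ be the projector onto the span of $e_1,\dots,e_k$. The hypotheses, labelled as in [1], are:

- **(H.3)** $\theta_n:=\sup_{t\ge c_n}|tf_n(t)-1|=o(n^{-1/2})$.
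- **(A.1)** $\sum_j|\rho_j|<\infty$.
- **(A.2)** $\lambda_j$ is a convex function of $j$ for large $j$.
- **(A.3)** $\mathbb E\,\xi_j(X)^4\le M$ for all $j$.

In [1], $f_n$ is also assumed monotone and differentiable above $c_n$. We do not need this.

The main theorem of [1] (Theorem 4.2 of the arXiv version, whose numbering we use) asserts that if moreover $k^{5/2}\log^2k=o(\sqrt n)$, then

$$\frac{\sqrt n}{s_n}\,\langle\hat\rho-\Pi_k\rho,X_{n+1}\rangle\ \Longrightarrow\ \mathcal N(0,\sigma^2). \tag{CLT}$$

### 1.2 The corrected statement

This assertion is false as printed, for three independent reasons (Section 5). Let $d_n$ be the number of eigenvalues of $\hat\Gamma$ in $[c_n,\infty)$, and let $V_k(x)=k^{-1}\sum_{j\le k}\xi_j(x)^2$. The missing conditions are:

- **(K)** $\mathbb P(d_n=k)\to1$.
- **(T)** $\sum_{l\ge j}\lambda_l=O(j\lambda_j)$.
- **(V)** $V_k(X)\to1$ in probability.

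Conditions (K) and (T) are both asserted and used in [1], in Example 1 and Lemma 6.1 respectively, but they do not follow from the hypotheses there. Assuming them therefore excludes no case reached by the original argument. Condition (V) holds whenever the $\xi_j(X)^2$ are uncorrelated, for instance for Gaussian $X$.

**Theorem 1.** *Assume (H.3), (A.1)–(A.3), (K), (T) and $k^3=o(n)$. Then (CLT) holds if and only if (V) holds.*

We prove a more general result that needs neither convexity nor (T). Put

$$\mu=\mu_k=\frac{\lambda_k+\lambda_{k+1}}2,\qquad N=\sum_j\frac{\lambda_j}{\lambda_j+\mu},\qquad a=a_k=\sum_j\frac{\lambda_j(\lambda_j+\mu)}{(\lambda_j-\mu)^2},$$

and let $R_n=\sqrt{n/k}\,\langle\hat\rho-\Pi_k\rho,X_{n+1}\rangle$.

**Theorem 2.** *Let $k=k_n\to\infty$ be any deterministic sequence. Assume (H.3), (A.1), (A.3), (K) and*

$$aN=o(n),\qquad \mu a=O(k). \tag{S}$$

*Then, for every real $s$,*

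$$\mathbb E\,e^{isR_n}-\mathbb E\,e^{-s^2\sigma^2V_k(X)/2}\to0. \tag{2}$$

*In particular, $R_n\Rightarrow\mathcal N(0,\sigma^2)$ if and only if (V) holds.*

The first half of (S) limits the growth of $k$, and we do not claim that it is optimal. The second half is necessary in the sense of Proposition 5.

The proof shows that (K) is automatic when $c_n=\mu$. Thus the usual estimator with exactly $k$ principal components is covered. Section 6 treats arbitrary thresholds.

### 1.3 Previous work and what is new

The argument in [1] takes seven lemmas and two propositions. It integrates resolvents over $k$ circles and assumes an analytic extension of $f_n$. It localises each of the first $k$ empirical eigenvalues, estimates the linear term and the remainder of the empirical projector separately, and ends with a martingale central limit theorem.

Crambes and Mas [2, Theorem 9] extend this approach to functional responses. They require only $(k\log k)^2=o(n)$ and dispense with (A.1), but they assume independent scores with Bernstein-type bounds on all moments. Neither their statement nor ours contains the other.

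Yeon, Dai and Nordman [3, 4] build on the same perturbation theory. They correct the scaling in the theorem, using a normalisation that depends on the new regressor, and extend it to heteroscedastic errors. We claim no priority for noticing the scaling problem behind (V).

Reiß and Wahl [5], Jirak and Wahl [6], and Wahl [7, 8] develop weighted perturbation bounds without contours, for eigenspaces and for risk. We owe to them, and to [1], the idea of weighting $\hat\Gamma-\Gamma$ by spectral gaps. The identity $(\hat\Gamma-\lambda_j)e_j=(\hat\Gamma-\Gamma)e_j$ is the classical starting point of Davis–Kahan bounds [9]. The weight $(\Gamma+\mu)^{1/2}$ and the effective dimension $N$ are standard in ridge regression [10].

The new step is Lemma 3, which bounds the *entire* error $h(\hat\Gamma)-h(\Gamma)$, column by column, by one operator that is *linear* in $\hat\Gamma-\Gamma$. It applies to both the projector and the truncated inverse. There is then no expansion or remainder to estimate, and no individual empirical eigenvalue or eigenvector to approximate. The probabilistic input is a variance computation and the usual characteristic function argument for i.i.d. sums.

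Sections 2–4 contain the whole proof. They use no result from the papers above.

## 2. One inequality

We write $\|\cdot\|$ for vector and operator norms and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Constants $C$ do not depend on $n$, $k$ or $j$. Put

$$D=\hat\Gamma-\Gamma,\qquad W=(\Gamma+\mu)^{1/2},\qquad \hat W=(\hat\Gamma+\mu)^{1/2},\qquad F=W(\Gamma-\mu)^{-1}DW^{-1}.$$

These operators are bounded, since $\mu>0$ lies outside the spectrum of $\Gamma$.

**Lemma 3.** *Suppose that $\|F\|\le\frac12$.*

*(a) We have $\frac12W^2\le\hat W^2\le\frac32W^2$. The operator $\hat\Gamma-\mu$ is invertible, and exactly $k$ eigenvalues of $\hat\Gamma$ exceed $\mu$.*

*(b) Let $h$ be a bounded Borel function such that, for some $j$ and $b$,*

$$|h(t)-h(\lambda_j)|\le b\,\frac{|t-\lambda_j|}{|t-\mu|}\qquad(t\ge0,\ t\ne\mu). \tag{3}$$

*Then*

$$\big\|W\big(h(\hat\Gamma)-h(\Gamma)\big)e_j\big\|^2\le12\,b^2(\lambda_j+\mu)\,\|Fe_j\|^2 .$$

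*Proof.* (a) The operator $W^{-1}DW^{-1}=(\Gamma-\mu)(\Gamma+\mu)^{-1}F$ has norm at most $\frac12$, which gives the first claim. For $0\le r\le1$,

$$\Gamma+rD-\mu=(\Gamma-\mu)W^{-1}(I+rF)W \tag{4}$$

is invertible. The ordered eigenvalues of $\Gamma+rD$ are continuous in $r$, so none of them crosses $\mu$.

(b) Put $v=(h(\hat\Gamma)-h(\lambda_j))e_j$ and

$$u=(\hat\Gamma-\mu)^{-1}(\hat\Gamma-\lambda_j)e_j=(\hat\Gamma-\mu)^{-1}De_j .$$

Comparing coordinates in an eigenbasis of $\hat\Gamma$, we get $\|\hat Wv\|\le b\|\hat Wu\|$ from (3). Hence $\|Wv\|^2\le3b^2\|Wu\|^2$ by (a). Finally, (4) with $r=1$ gives $Wu=(I+F)^{-1}FWe_j$, so $\|Wu\|^2\le4(\lambda_j+\mu)\|Fe_j\|^2$. ∎

We apply the lemma to two functions:

$$p(t)=\mathbf 1_{\{t>\mu\}}\ \text{ with } b=1,\qquad\qquad g(t)=t^{-1}\mathbf 1_{\{t>\mu\}}\ \text{ with } b=\frac1{\max(\lambda_j,\mu)}\le\frac2{\lambda_j+\mu}.$$

Both satisfy (3). If $t$ and $\lambda_j$ lie on opposite sides of $\mu$, the fraction in (3) is at least $1$ and the left side is at most $b$. If both exceed $\mu$, then $|g(t)-g(\lambda_j)|=|t-\lambda_j|/(t\lambda_j)$ and $t\ge|t-\mu|$. In the remaining cases the left side is zero.

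## 3. Proof of Theorem 2

Each $j\le k$ contributes at least $1$ to $a$ and at least $\frac12$ to $N$. So (S) implies $k^2=o(n)$.

The entry $\langle De_j,e_i\rangle$ is a centred average of $n$ independent copies of $\sqrt{\lambda_i\lambda_j}\,\xi_i(X)\xi_j(X)$. By (A.3), its second moment is at most $M\lambda_i\lambda_j/n$. Summing gives

$$\mathbb E\|De_j\|^2\le\frac{C\lambda_j}n,\qquad \mathbb E\|Fe_j\|^2\le\frac{Ma}n\,\frac{\lambda_j}{\lambda_j+\mu},\qquad \mathbb E\|F\|_2^2\le\frac{MaN}n\to0. \tag{5}$$

By (5) and (K), the event $\Omega=\{\|F\|\le\frac12,\ d_n=k\}$ has probability tending to one. It depends only on $X_1,\dots,X_n$.

On $\Omega$, Lemma 3(a) shows that the eigenvalues of $\hat\Gamma$ in $[c_n,\infty)$ are exactly the $k$ eigenvalues above $\mu$. Therefore

$$|f_n-g|\le\theta_n\,g\quad\text{on the spectrum of }\hat\Gamma. \tag{6}$$

Put $U=n^{-1}\sum_{i\le n}\varepsilon_iX_i$, $\hat\Pi=p(\hat\Gamma)$ and $B=f_n(\hat\Gamma)-g(\Gamma)$. Since $\Delta_n=\hat\Gamma\rho+U$,

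$$\hat\rho-\Pi_k\rho=g(\Gamma)U+(\hat\Pi-\Pi_k)\rho+BU+\big(f_n(\hat\Gamma)\hat\Gamma-\hat\Pi\big)\rho. \tag{7}$$

If a vector $v$ depends only on the sample, then

$$\mathbb E\big(\langle v,X_{n+1}\rangle^2\mid\text{sample}\big)=\langle\Gamma v,v\rangle\le\|Wv\|^2.$$

So a term $v$ of (7) contributes $o_P(1)$ to $R_n$ as soon as $\|Wv\|=o_P(\sqrt{k/n})$. The last term qualifies, because by (6) its norm on $\Omega$ is at most $\theta_n\|\rho\|$. Steps 1 and 2 show that the two middle terms qualify as well.

### Step 1: the term $(\hat\Pi-\Pi_k)\rho$

Let $v_j=(\hat\Pi-\Pi_k)e_j$. If $\lambda_j\le2\mu$, then Lemma 3(b) for $p$, together with (5) and (S), gives

$$\mathbb E\,\mathbf 1_\Omega\|Wv_j\|^2\le 12Ma\lambda_j/n\le Ck/n .$$

If $\lambda_j>2\mu$, then $-v_j$ is the component of $e_j$ along the eigenvalues $t<\mu$ of $\hat\Gamma$. For these, $t+\mu\le\lambda_j\le4(t-\lambda_j)^2/\lambda_j$. So on $\Omega$,

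$$\|Wv_j\|^2\le2\|\hat Wv_j\|^2\le\frac8{\lambda_j}\|(\hat\Gamma-\lambda_j)e_j\|^2=\frac8{\lambda_j}\|De_j\|^2,$$

and the right side has mean at most $C/n$. By the triangle inequality,

$$\sqrt{\frac nk}\;\mathbb E\,\mathbf 1_\Omega\|W(\hat\Pi-\Pi_k)\rho\|\le C\sum_{j:\,\lambda_j\le2\mu}|\rho_j|+\frac C{\sqrt k}\sum_j|\rho_j| .$$

This tends to zero by (A.1), since $\mu\to0$.

### Step 2: the term $BU$

Work on $\Omega$. Apply Lemma 3(b) to $g$, multiply by $\lambda_j+\mu$, and sum over $j$:

$$\|W(g(\hat\Gamma)-g(\Gamma))W\|_2^2\le48\|F\|_2^2 .$$

By (6), the operator $\hat W(f_n-g)(\hat\Gamma)\hat W$ has rank at most $k$ and norm at most $2\theta_n$. Since $\|W\hat W^{-1}\|^2\le2$, it follows that

$$\|WBW\|_2\le7\|F\|_2+4\theta_n\sqrt k .$$

Given $X_1,\dots,X_n$, the vector $\sqrt n\,U$ is centred, with covariance $\sigma^2\hat\Gamma\le\frac32\sigma^2W^2$. Hence

$$n\,\mathbb E\,\mathbf 1_\Omega\|WBU\|^2\le\tfrac32\sigma^2\,\mathbb E\,\mathbf 1_\Omega\|WBW\|_2^2\le C\Big(\frac{aN}n+k\theta_n^2\Big)\to0. \tag{8}$$

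### Step 3: the main term

We now have $R_n=L_n+o_P(1)$, where

$$L_n=\sqrt{\frac nk}\,\langle g(\Gamma)U,X_{n+1}\rangle=\frac1{\sqrt n}\sum_{i\le n}\varepsilon_iZ_i,\qquad Z_i=\frac1{\sqrt k}\sum_{j\le k}\xi_j(X_i)\,\xi_j(X_{n+1}).$$

Given $X_{n+1}$, the variables $\zeta_i=\varepsilon_iZ_i$ are i.i.d. and centred, with variance $\sigma^2V_k(X_{n+1})$. Moreover,

$$\mathbb E\,V_k(X)^2\le M,\qquad \mathbb E(Z_1^2\mid X_1,\varepsilon_1)=V_k(X_1),\qquad Z_1^2\le k\,V_k(X_1)V_k(X_{n+1}).$$

Thus $\mathbb EZ_1^2=1$ and $\mathbb EZ_1^4\le M^2k^2$, so $\mathbb E|Z_1|^3\le Mk$.

Condition on $X_{n+1}$, use $|z^n-w^n|\le n|z-w|$ for $|z|,|w|\le1$, and apply Taylor's formula to both exponentials. This gives

$$\Big|\mathbb E\,e^{isL_n}-\mathbb E\,e^{-s^2\sigma^2V_k(X)/2}\Big|\le\mathbb E\min\Big(s^2\zeta_1^2,\frac{|s\zeta_1|^3}{\sqrt n}\Big)+\frac{s^4\sigma^4M}{8n}.$$

Let $m_A=\mathbb E(\varepsilon^2\mathbf 1_{\{|\varepsilon|>A\}}\mid X)$. Splitting according to whether $|\varepsilon_1|>A$, we bound the expectation on the right by

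$$s^2\,\mathbb E\big(m_AV_k(X)\big)+\frac{|s|^3A^3Mk}{\sqrt n}\ \le\ s^2\big(M\,\mathbb E\,m_A^2\big)^{1/2}+\frac{|s|^3A^3Mk}{\sqrt n}.$$

Let $n\to\infty$ and then $A\to\infty$. Since $\sigma^2\ge m_A\downarrow0$ almost surely, this proves (2).

If (V) holds, (2) gives the normal limit. Conversely, a normal limit and (2) give $\mathbb E\,e^{-yV_k(X)}\to e^{-y}$ for $y=1,2$. Then $\mathbb E(e^{-V_k(X)}-e^{-1})^2\to0$, which gives (V). ∎

## 4. Proof of Theorem 1

It remains to estimate the deterministic sum $a$.

**Lemma 4.** *Suppose that*

$$\lambda_j\le C_0\,j\,(\lambda_j-\lambda_{j+1})\quad\text{for all }j. \tag{G}$$

*Then $a\le C(k^2+N)$ and $\mu a\le Ck$.*

*Proof.* Let $J=\{j:|\lambda_j-\mu|\le\mu/2\}$. Each $j\in J$ contributes at least $\frac13$ to $N$, so $|J|\le3N$. Outside $J$ we have $\lambda_j+\mu\le5|\lambda_j-\mu|$. Hence, for any spectrum,

$$a\le25N+4\sum_{j\in J}\frac{\mu^2}{(\lambda_j-\mu)^2}. \tag{9}$$

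For $j\in J$, the interval between $\lambda_j$ and $\mu$ consists of $q_j=|j-k-\frac12|$ eigenvalue gaps, counting the half gap next to $\mu$ as $\frac12$. By (G), each full gap has length at least $\mu/(2C_0\max(j,k))$. Since $\max(j,k)\le k+2q_j$,

$$\frac{\mu}{|\lambda_j-\mu|}\le2C_0\Big(2+\frac k{q_j}\Big).$$

Squaring and summing gives $a\le C(N+k^2)$. The second claim follows because $\mu k$ and $\mu N$ are both at most $\operatorname{tr}\Gamma$. ∎

*Proof of Theorem 1.* Let $j$ be large and put $\gamma=\lambda_j-\lambda_{j+1}$. Convexity gives $\lambda_{j+l}\ge\lambda_j-l\gamma$, so

$$\sum_{l\ge j}\lambda_l\ge\int_0^\infty(\lambda_j-x\gamma)_+\,dx=\frac{\lambda_j^2}{2\gamma}.$$

Together with (T), this proves (G). Also,

$$N\le k+\frac2{\lambda_k}\sum_{j>k}\lambda_j, \tag{10}$$

which is $O(k)$ by (T). Lemma 4 now gives $aN=O(k^3)$ and $\mu a=O(k)$, so (S) holds.

Finally, (1) gives $k\to\infty$ and $\lambda_j\ge c_n$ for $j<k$. Hence $s_n^2/k\to1$ by (H.3), and Theorem 2 applies. ∎

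**Slowly decaying spectra.** By Lemma 4 and (10), condition (S) also follows from (G), $k^4=O(n)$ and $\sum_{j>k}\lambda_j=o(\sqrt n\,\lambda_k)$. Condition (G) holds whenever $j\lambda_j$ is eventually nonincreasing. So the conclusion of Theorem 1 also holds, at the original growth rate, for $\lambda_j=j^{-1}\log^{-\beta}(j+1)$ with $\beta>1$, although (T) fails there.

## 5. None of the three corrections can be omitted

This section is not needed for the proofs above. Throughout it, $f_n(t)=t^{-1}\mathbf 1_{\{t\ge c_n\}}$, and $\varepsilon$ is standard normal and independent of $X$. Each example satisfies all the hypotheses printed in [1] and two of (K), (T), (V), yet (CLT) fails.

### Without (V)

Take $\lambda_j=\rho_j=j^{-2}$, $k=\lfloor\log n\rfloor$ and $c_n=\mu_k$. This agrees with (1), by strict convexity. Conditions (T) and (S) hold, and (K) follows from (5) and Lemma 3(a).

Let $\xi_j(X)=\sqrt Q\,\eta_j$, where the $\eta_j$ are independent standard normals and $Q$ is independent of them and uniform on $\{\frac12,\frac32\}$. Then $V_k(X)\to Q$ almost surely. By (2), the limit law of $R_n$ is $\frac12\mathcal N(0,\frac12)+\frac12\mathcal N(0,\frac32)$, which is not normal.

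### Without (K)

Keep $\lambda_j$, $\rho_j$ and $k$. Let $X$ be Gaussian and take $c_n=\lambda_k+\delta_k/2$, which again agrees with (1).

This threshold lies between $\lambda_k$ and $\lambda_{k-1}$, at distance of order $k^{-3}$ from both. Since $\|D\|=O_P(n^{-1/2})$, Weyl's inequality gives $\mathbb P(d_n=k-1)\to1$. Theorem 2, applied with $k-1$, yields

$$R_n=O_P(1)-\sqrt{n/k}\;k^{-3}\,\xi_k(X_{n+1}).$$

Hence $|R_n|\to\infty$ in probability.

### Without (T)

We first show that the second half of (S) is necessary.

**Proposition 5.** *Let $X$ be Gaussian, assume (A.2), and suppose that $\sup_k\mu_ka_k/k=\infty$. Then there are $\rho$ and $(c_n)$ for which all the printed hypotheses, (K) and (V) hold, but $\mathbb E\,e^{iR_n}\to0$.*

*Proof.* Put $\beta_k=\sum_{j>k}\lambda_j^2/(\lambda_k-\lambda_j)^2$. For large $k$ and $j\in J$ with $j\le k$, convexity gives $\mu-\lambda_{2k+1-j}\le\lambda_j-\mu$. So the indices $j>k$ carry at least half of the sum in (9). For these indices, $\mu\le2\lambda_j$ and $\lambda_k-\lambda_j\le2(\mu-\lambda_j)$. Hence $a\le25N+128\beta_k$, and $\lambda_k\beta_k/k$ is unbounded.

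Choose $K_1<K_2<\cdots$ such that $\lambda_k\beta_k/k\ge m^5$ at $k=K_m$, and set $\rho=\sum_m m^{-2}e_{K_m}$.

First fix $k=K_m$ and a threshold $c\in(\mu_k,\lambda_k)$, which agrees with (1). Let $n\to\infty$. Then $\mathbb P(d_n=k)\to1$. For $j>k$, put $h_j(t)=\mathbf 1_{\{t\ge c\}}/(t(t-\lambda_j))$. We have

$$\langle\hat\rho,e_j\rangle=\langle h_j(\hat\Gamma)\Delta_n,De_j\rangle,\qquad h_j(\hat\Gamma)\Delta_n\xrightarrow{P}w_j:=\sum_{i\le k}\frac{\rho_i\,e_i}{\lambda_i-\lambda_j}.$$

The limit follows from the law of large numbers, since $h_j$ is continuous near the spectrum of $\Gamma$. Using (5),

$$\sqrt n\,\langle\hat\rho,e_j\rangle=n^{-1/2}\sum_{l\le n}\langle w_j,X_l\rangle\langle e_j,X_l\rangle+o_P(1).$$

Because $X$ is Gaussian, the summands for different $j>k$ are uncorrelated. So any finitely many of these variables converge jointly to independent centred normals, with variances

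$$\lambda_j\langle\Gamma w_j,w_j\rangle\ge\frac{\lambda_j\lambda_k\rho_k^2}{(\lambda_k-\lambda_j)^2}.$$

Given the sample, $R_n$ is centred normal with variance at least $\frac nk\sum_{j>k}\lambda_j\langle\hat\rho,e_j\rangle^2$. Truncate this sum, let $n\to\infty$, and then remove the truncation:

$$0\le\limsup_n\mathbb E\,e^{iR_n}\le\prod_{j>k}\Big(1+\frac{\lambda_j^2\lambda_k\rho_k^2}{k(\lambda_k-\lambda_j)^2}\Big)^{-1/2}\le(1+m)^{-1/2}.$$

Now choose increasing integers $n_m\ge K_m^6$ such that, with the $m$-th threshold, $\mathbb E\,e^{iR_n}\le m^{-1/2}$ and $\mathbb P(d_n\ne K_m)\le1/m$ for all $n\ge n_m$. Use that threshold for $n_m\le n<n_{m+1}$. ∎

Such convex spectra exist. Put $\nu_m=2^{4^m}$ and $\lambda_j=\lambda(j)$, where

$$\lambda(x)=\sum_{m\ge1}2^{-m}\nu_m^{-2}\exp(-x/\nu_m^2).$$

This function is positive, decreasing, convex and integrable on $[0,\infty)$. At $k=\nu_m$ we have $\nu_{m-1}^2=\sqrt k$, so

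$$\lambda_k\ge e^{-1}2^{-m}k^{-2},\qquad \lambda_k-\lambda_{k+1}\le|\lambda'(k)|\le e^{-\sqrt k}+k^{-4}.$$

Keeping only the $k$-th term of $a_k$ gives

$$\frac{\mu_ka_k}k\ge\frac{\lambda_k^3}{k(\lambda_k-\lambda_{k+1})^2}\ge\frac{\nu_m}{C\,8^m}\to\infty .$$

## 6. Two by-products

**Arbitrary thresholds.** *Theorem 1 holds without (K) if $\Pi_k\rho$ is replaced by $\Pi_{d_n}\rho$.*

By (1), $\mu_{k+1}<c_n\le\mu_{k-1}$. So (5) and Lemma 3(a), applied at $k\pm1$, give $\mathbb P(|d_n-k|\le1)\to1$. On each of the three events $\{d_n=l\}$ with $|l-k|\le1$, decomposition (7) and Steps 1 and 2 apply with $l$ in place of $k$. After scaling by $\sqrt{n/k}$, the corresponding main term differs from $L_n$ by a variable with second moment at most $\sigma^2/k$. Step 3 finishes the proof.

**Prediction at a fixed point** (compare [1, Theorem 4.3]). *Assume the hypotheses of Theorem 1, and let $\varepsilon$ be independent of $X$. Let $x\ne0$ satisfy $\sup_j|\xi_j(x)|<\infty$, and put $\tau^2=\sum_{j\le k}\xi_j(x)^2$. If $k^2=o(\tau\sqrt n)$, then*

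$$\frac{\sqrt n}{\tau}\,\langle\hat\rho-\hat\Pi\rho,x\rangle\Longrightarrow\mathcal N(0,\sigma^2).$$

Indeed, $\|W^{-1}x\|^2=O(N)=O(k)$, so (8) gives $\sqrt n\,\langle BU,x\rangle=O_P(k^2/\sqrt n)=o_P(\tau)$. The last term of (7) is negligible because $\tau$ is eventually bounded away from zero. What remains is $n^{-1/2}\sum_i\varepsilon_iZ_i$ with $Z_i=\langle g(\Gamma)x,X_i\rangle/\tau$. Here $\mathbb EZ_i^2=1$ and $Z_i^2\le kV_k(X_i)$, so $\mathbb E|Z_i|^3\le\sqrt M\,k$. The characteristic function estimate of Step 3 then applies with variance $\sigma^2$ and with $m_A$ constant.
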